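\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\CYB}{\operatorname{CYB}}
\newcommand{\fis}{\mathrm{fis}}
\newcommand{\fus}{\mathrm{fus}}
\newcommand{\vep}{\varepsilon}
\newcommand\dgal[1]{\left\{\!\!\left\{#1\right\}\!\!\right\}}
\newcommand\br[1]{\{#1\}}

\begin{document}

\title{Double quasi-Poisson brackets: base change, fission and Boalch algebras}
\author{Claude}
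\date{Autonomous unpublished manuscript}

\begin{abstract}
The fusion of two idempotents in a double quasi-Poisson algebra is one case of a change of semisimple base $B\to C$. We prove that such a base change can be achieved by a natural correction term if and only if $C$ is split. Moment maps and non-degeneracy are preserved after a localisation, which cannot be avoided in general. We also construct a fission operation of any order on arbitrary quasi-Hamiltonian algebras. As an application, we prove the conjecture of Fairon and Fern\'andez on Boalch algebras for all coloured quivers, and we show that the resulting brackets induce Boalch's symplectic structures.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is a field of characteristic zero and $\otimes=\otimes_\kk$. Algebras are associative, unital and finitely generated, and semisimple algebras are finite-dimensional. Let $A$ be an algebra over $B=\oplus_{s\in I}\kk e_s$, where the $e_s$ are orthogonal idempotents. A \emph{double bracket} \cite{VdB1} is a bilinear map $A\times A\to A\otimes A$, written $\dgal{a,b}=\dgal{a,b}'\otimes\dgal{a,b}''$, which vanishes when an argument lies in $B$ and satisfies
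\[
\dgal{b,a}=-\dgal{a,b}''\otimes\dgal{a,b}',\qquad
\dgal{a,bc}=\dgal{a,b}'\otimes\dgal{a,b}''c+b\dgal{a,c}'\otimes\dgal{a,c}''.
\]
Its Jacobiator is the triple bracket
\begin{equation}\label{Eq:Triple}
\dgal{a,b,c}=\dgal{a,\dgal{b,c}'}\otimes\dgal{b,c}''+\tau\dgal{b,\dgal{c,a}'}\otimes\dgal{c,a}''+\tau^2\dgal{c,\dgal{a,b}'}\otimes\dgal{a,b}'',
\end{equation}
where $\tau(x\otimes y\otimes z)=z\otimes x\otimes y$. The bracket is \emph{quasi-Poisson} if \eqref{Eq:Triple} takes a prescribed value depending on $B$, see \eqref{Eq:qP}. If there is also a multiplicative moment map \eqref{Eq:Mom}, then $A$ is a \emph{quasi-Hamiltonian algebra}.

Most examples are built by \emph{fusion}: one identifies two idempotents and adds a correction term to the bracket. Van den Bergh introduced this operation for differential brackets \cite[\S5.3]{VdB1}. Fairon proved that it works for all double quasi-Poisson brackets and moment maps \cite[Theorems 2.14, 2.15]{F1}. Since then, the dependence on the order of fusions has been studied in \cite{F2}, fusion has been related to Calabi--Yau cospans in \cite{BCS}, and the theory has been carried over to types $B,C,D$ in \cite{AF}.

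Up to Morita equivalence, the fusion algebra is the free product $A_C=A\ast_BC$, where $C$ is obtained from $B$ by replacing two copies of $\kk$ with $\Mat_2(\kk)$. We ask what happens for an arbitrary semisimple $B$-algebra $C$. A \emph{correction term} is a rule that assigns to each $B$-algebra $A$ a $C$-linear double bracket on $A_C$, compatibly with homomorphisms of $B$-algebras. We call it \emph{admissible} if, for every double quasi-Poisson $B$-algebra $A$, its sum with the induced bracket is quasi-Poisson over $C$. Recall that $C$ is \emph{split} if it is a product of matrix algebras over $\kk$.

\begin{thm}\label{ThmIntro}
\emph{(cf. Theorems \ref{ThmBr}, \ref{ThmMom} and \ref{ThmSplit})} Let $C$ be a semisimple $B$-algebra.
\begin{enumerate}
\item An admissible correction term exists if and only if $C$ is split.
\item If $C$ is split and $A$ is a quasi-Hamiltonian $B$-algebra, then an explicit localisation of $A_C$ is, after Morita reduction, a quasi-Hamiltonian algebra. It is non-degenerate if $A$ is.
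\item If $C$ is split, every double quasi-Poisson $C$-algebra also carries a double quasi-Poisson bracket over $B$.
\end{enumerate}
\end{thm}

The correction term is explicit, and it reduces to that of \cite{VdB1,F1} in the case of fusion. The localisation in (2) is trivial for fusion, but it cannot be dropped in general (Example \ref{ExLoc}). We also show that admissible correction terms correspond bijectively to the solutions of an associative Yang--Baxter equation. It follows that the fusion term is unique up to sign.

The case opposite to fusion is \emph{fission}, where an idempotent is cut into several pieces. It belongs to a family of operations which adjoin any even number of noncommutative Stokes matrices to a quasi-Hamiltonian algebra (Theorem \ref{ThmFis}). These are the noncommutative counterparts of gluing with Boalch's higher fission spaces, whose existence was anticipated in \cite[\S4]{Bo1}.

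Fairon and Fern\'andez conjectured that the Boalch algebra of any coloured quiver is quasi-Hamiltonian \cite[\S3.3]{FF1}. They proved this for the interval and the triangle, and they expected the structure to be non-degenerate. They treated a related family with two vertices in \cite{FF2}. Fission settles the general case.

\begin{thm}\label{ThmIntroB}
\emph{(cf. Theorem \ref{ThmBoalch} and Corollary \ref{CorBoalch})} The Boalch algebra of every coloured quiver is a non-degenerate quasi-Hamiltonian algebra, with the conjectured moment map. Over $\mathbb C$, its double bracket induces Boalch's symplectic structure on the coloured multiplicative quiver varieties.
\end{thm}

The commutative models of our constructions are known. Twisting quasi-Poisson structures by $r$-matrices goes back to \cite{AKS,AKSM}, and graphs with $r$-matrices at their vertices to Fock and Rosly \cite{FR}. Geometric fission is due to Boalch \cite{Bo1}. Li-Bland and \v Severa \cite{LS} placed fusion and fission in a common framework, and \S\ref{ss:fisbr} is modelled on their description of fission spaces. Commutative $r$-matrix brackets on Stokes matrices also appear in \cite[\S5.1]{X}. These results do not imply ours, since an algebra need not be detected by its finite-dimensional representations. We compute instead in $A^{\otimes n}\rtimes S_n$, in the spirit of Schedler's work \cite{S} linking double brackets to the associative Yang--Baxter equation of \cite{Ag}. The idea of studying a Rota--Baxter type operator through its value at $1$, used in \S\ref{ss:split}, is taken from Gubarev \cite{G}.

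Two limits should be noted. The negative half of Theorem \ref{ThmIntro}(1) concerns correction terms as defined above, so it does not exclude other brackets on a particular $A_C$. Also, we list all admissible correction terms only for pure fusion and pure fission.

Section \ref{S:base} contains the constructions and their proofs. Section \ref{S:appl} gives examples and treats Boalch algebras. Correction terms are classified in Section \ref{S:class}, and Section \ref{S:rep} compares our brackets with Boalch's two-forms.

\section{Base change of quasi-Hamiltonian algebras}\label{S:base}

\subsection{Preliminary results}

\subsubsection{Tensor notation}
Put $A^{[n]}=A^{\otimes n}\rtimes S_n$. For $a\in A$, we write $a_1,a_2,a_3$ for $a$ placed in the corresponding tensor factor. The transpositions $P_{ij}$ satisfy $P_{ij}a_i=a_jP_{ij}$. We set $P=P_{12}$ and
\[
\sigma=P_{23}P_{12}=P_{12}P_{13}=P_{13}P_{23}.
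\]
Note that
\[
a_1P(x\otimes y)b_1=P(xb\otimes ay),\qquad a_2P(x\otimes y)b_2=P(ax\otimes yb).
\]
We encode a double bracket by
\[
\br{a_i,b_j}=P_{ij}\dgal{a,b}'_i\dgal{a,b}''_j\qquad(i\ne j).
\]
The axioms then say that $\br{a_1,b_2}=-\br{b_2,a_1}$ and that the usual Leibniz rule holds in each argument.

The map $\br{a_1,-}$ extends to a derivation, vanishing on $P_{23}$, from the subalgebra generated by $A_2,A_3,P_{23}$ to $A^{[3]}$. The component of $\br{a_1,\br{b_2,c_3}}$ in $\sigma A^{\otimes3}$ is $\sigma(\dgal{a,\dgal{b,c}'}\otimes\dgal{b,c}'')$. Hence $\sigma\dgal{a,b,c}$ is the $\sigma$-component of
\begin{equation}\label{Eq:Jac}
\br{a_1,\br{b_2,c_3}}+\br{b_2,\br{c_3,a_1}}+\br{c_3,\br{a_1,b_2}}.
\end{equation}
We use the commuting derivations $\partial_a=\ad a_1$, $\partial_b=\ad b_2$, $\partial_c=\ad c_3$, and their product $\partial_{abc}$.

For $r\in PA^{\otimes2}$ with $r_{21}=-r_{12}$, put
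\[
\CYB(r)=[r_{12},r_{23}]+[r_{23},r_{31}]+[r_{31},r_{12}],\qquad Y(r)=r_{12}r_{13}+r_{23}r_{21}+r_{31}r_{32}.
\]
Then $Y(r)$ is the $\sigma$-component of $\CYB(r)$. If $r=P\sum_ix_i\otimes y_i$, then
\begin{equation}\label{Eq:Y}
Y(r)=\sigma\sum_{i,j}\big(x_j\otimes y_i\otimes x_iy_j-x_ix_j\otimes y_j\otimes y_i+x_i\otimes y_ix_j\otimes y_j\big).
\end{equation}

\subsubsection{Semisimple bases}
Let $C$ be semisimple. Its reduced trace $\tr$ is the trace on the direct sum of the simple modules of $C\otimes\bar\kk$. Choose dual bases $(c_i),(c^i)$ for $\tr$ and put $t^C=P\sum_ic_i\otimes c^i$. This element is symmetric and commutes with $C_1$ and $C_2$. For instance, $t^B=P\sum_se_s\otimes e_s$.

A double bracket on a $C$-algebra is \emph{$C$-linear} if it vanishes on $C$. It is \emph{quasi-Poisson over $C$} if moreover
\begin{equation}\label{Eq:qP}
\sigma\dgal{a,b,c}=\tfrac14\,\partial_{abc}\big(t^C_{23}t^C_{12}\big).
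\end{equation}
A \emph{moment map} is an invertible element $\Phi$, commuting with $C$, such that
\begin{equation}\label{Eq:Mom}
\br{\Phi_1,a_2}=\tfrac12\big[a_2,\,t^C\Phi_1+\Phi_1t^C\big].
\end{equation}
For $C=B$, expanding these formulas gives the usual definitions \cite[(1.6), (1.7)]{F1}.

Both sides of \eqref{Eq:qP} and \eqref{Eq:Mom} are $C$-linear derivations in each of $a,b,c$, so these identities can be checked on generators. Double brackets extend uniquely to universal localisations \cite[Proposition 2.6]{F1}, and the identities persist there.

\subsubsection{Twists}
Let $C$ be a semisimple $B$-algebra. We denote elements of $A$ and their images in $A_C$ by the same letters. A $B$-linear derivation from $A$ to an $A_C$-bimodule extends uniquely to a $C$-linear derivation of $A_C$. Applying this in each argument, every antisymmetric $B$-linear biderivation $A\times A\to PA_C^{\otimes2}$ extends uniquely to a $C$-linear double bracket on $A_C$. In particular, a double bracket on $A$ induces one on $A_C$.

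A \emph{twist} is an element $r\in PC^{\otimes2}$ which satisfies $r_{21}=-r_{12}$ and commutes with $B_1$ and $B_2$. It defines a correction term by
\begin{equation}\label{Eq:Twist}
\br{a_1,b_2}_r=[a_1,[b_2,r]],\qquad a,b\in A.
\end{equation}

\subsubsection{Split algebras}
Let $C=\prod_{l\in J}\Mat_{n_l}(\kk)$. Choose matrix units $f_{\alpha\beta}$ such that each $e_s$ is a sum of diagonal units $f_\alpha=f_{\alpha\alpha}$, $\alpha\in\Gamma$. This gives maps $\Gamma\to I$ and $\Gamma\to J$, and a factorisation
\[
B\longrightarrow D=\oplus_{\alpha\in\Gamma}\kk f_\alpha\longrightarrow C.
\]
The first step is a \emph{fission} and the second a \emph{fusion}.

Fix a total order on each fibre of each of the two maps. If $\alpha\neq\beta$ lie in the same fibre over $I$, put $\epsilon_I(\alpha,\beta)=1$ for $\alpha>\beta$ and $\epsilon_I(\alpha,\beta)=-1$ for $\alpha<\beta$. In all other cases put $\epsilon_I(\alpha,\beta)=0$. Define $\epsilon_J$ in the same way, and set
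\begin{equation}\label{Eq:r}
r^\fis=\frac12\sum_{\alpha,\beta}\epsilon_I(\alpha,\beta)\,P(f_\beta\otimes f_\alpha),\qquad
r^\fus=\frac12\sum_{\alpha,\beta}\epsilon_J(\alpha,\beta)\,P(f_{\beta\alpha}\otimes f_{\alpha\beta}).
\end{equation}
These are twists for $B\to D$ and $D\to C$ respectively.

Let $\vep$ be a sum of diagonal units, one from each block. The \emph{Morita reduction} $A^f=\vep A_C\vep$ is an algebra over $\vep C\vep=\kk^J$. We move an element $x\in f_\alpha A_Df_{\alpha'}$ into $A^f$ by multiplying it on both sides by matrix units, and we still call it $x$.

We have $P(f_{\beta\alpha}\otimes f_{\alpha\beta})=(f_\alpha)_1(f_\beta)_2t^C$. So for $y\in f_\beta A_Df_{\beta'}$, the term defined by $r^\fus$ reads in $A^f$ as
\begin{equation}\label{Eq:Fus}
\br{x_1,y_2}_{\fus}=\tfrac12\big(\epsilon_J(\alpha,\beta)\,\bar tx_1y_2-\epsilon_J(\alpha',\beta)\,x_1\bar ty_2-\epsilon_J(\alpha,\beta')\,y_2\bar tx_1+\epsilon_J(\alpha',\beta')\,x_1y_2\bar t\big),
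\end{equation}
where $\bar t=t^{\vep C\vep}$. If $B=D$ and the only non-trivial block has size $2$, this is the fusion term of \cite[Lemma 2.19]{F1}.

\subsubsection{Gauss decomposition}
For a $D$-bimodule $M$, we write
\[
M^B=\oplus_se_sMe_s=M^+\oplus M^0\oplus M^-.
\]
The three summands are the sums of the $f_\alpha Mf_\beta$ with $\alpha<\beta$, $\alpha=\beta$ and $\alpha>\beta$ in a fibre over $I$. The components of $z\in M^B$ are denoted $z^+,z^0,z^-$.

If $F$ is a $D$-algebra, we regard $F^{[2]}$ as an $F$-bimodule through the \emph{first} factor. Then $t^B=t^++t^0+t^-$, with $t^0=t^D$ and $t^\pm_{21}=t^\mp_{12}$. Putting $\tau^\pm=t^\pm+\frac12t^0$, we have
\[
r^\fis=\tfrac12(t^--t^+)=\tfrac12t^B-\tau^+=\tau^--\tfrac12t^B.
\]

The \emph{Gauss localisation} of $F$ at $g\in F^B$ is obtained by adjoining strictly upper and lower triangular elements $w_\pm-1$ and an invertible diagonal element $\Psi=\sum_\alpha\Psi_\alpha$, subject to
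\[
g=w_+\Psi w_-.
\]
By Gaussian elimination, this amounts to inverting the pivots $\Psi_\alpha$ one after the other, starting from the largest index of each fibre. It is therefore an iterated universal localisation.

\subsubsection{Non-degeneracy}
Let $A$ have a $B$-linear double bracket, and let $M$ be an $A$-bimodule. For $m\in M$, put $\langle P(x\otimes y),m\rangle=ymx$. Then
\begin{equation}\label{Eq:Contr}
\langle a_1Xb_1,m\rangle=a\langle X,m\rangle b,\qquad\langle a_2Xb_2,m\rangle=\langle X,bma\rangle.
\end{equation}
A \emph{covector} is a finite formal sum $\xi=\sum m\,db$ with $m\in M$, $b\in A$. It defines a $B$-linear derivation $H_\xi:A\to M$ and an element $\kappa(\xi)\in M^B$ by
\[
H_\xi(a)=\sum\langle\br{a_1,b_2},m\rangle,\qquad\kappa(\xi)=\sum\langle[b_2,t^B],m\rangle.
\]
We call $A$ \emph{non-degenerate} if, for every $M$, each $B$-linear derivation $A\to M$ has the form $H_\xi+[-,Z]$ with $Z\in M^B$. For $M=A\otimes A$, this is Van den Bergh's non-degeneracy condition \cite[\S5]{VdB2}.

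\subsection{Main theorems}

In this subsection $C$ is split, with the choices made above, and $r=r^\fis+r^\fus$.

\begin{thm}\label{ThmBr}
\begin{enumerate}
\item If $A$ is a double quasi-Poisson algebra over $B$, then $\br{-,-}+\br{-,-}_r$ is quasi-Poisson on $A_C$ over $C$. It restricts to a double quasi-Poisson bracket on $A^f$ over $\kk^J$.
\item If $A$ is a double quasi-Poisson algebra over $C$, then the formula $\br{a_1,b_2}+[a_1,[b_2,r]]$, for all $a,b\in A$, defines a double quasi-Poisson bracket on $A$ over $B$.
\end{enumerate}
\end{thm}

\begin{thm}\label{ThmMom}
Let $(A,\dgal{-,-},\Phi)$ be quasi-Hamiltonian over $B$, and let $F$ be the Gauss localisation of $A_D$ at $\Phi=w_+\Psi w_-$. Then the localisation $F^f=\vep(F\ast_DC)\vep$ of $A^f$ is quasi-Hamiltonian, with the bracket of Theorem \ref{ThmBr}(1) and the moment map
\[
\Phi^f=\sum_{l\in J}\ \prod^{\longrightarrow}_{\alpha\mapsto l}\Psi_\alpha.
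\]
It is non-degenerate if $A$ is.
\end{thm}

The products are taken in increasing order. For $B=D$ we have $F=A$, and we recover \cite[Theorems 2.14, 2.15]{F1}.

Next, fix an even integer $N\ge0$, and let $\eta(i)\in\{+,-\}$ be the sign of $(-1)^i$. For $1\le i\le N$, adjoin to $A_D$ free generators $u^i_{\alpha\beta}=f_\alpha u^i_{\alpha\beta}f_\beta$. Here $\alpha,\beta$ lie in a common fibre over $I$, with $\alpha<\beta$ for even $i$ and $\alpha>\beta$ for odd $i$. The \emph{Stokes matrices} $u^i=1+\sum u^i_{\alpha\beta}$ are thus alternately lower and upper unitriangular. Let $F^N(A)$ be the Gauss localisation of this algebra at
\[
g=u^1\cdots u^N\Phi=w_+\Psi w_-.
\]

\begin{thm}\label{ThmFis}
Let $(A,\dgal{-,-},\Phi)$ be quasi-Hamiltonian over $B$, and write $\br{-,-}_A$ for its bracket. Then $F^N(A)$ is quasi-Hamiltonian over $D$, with moment map $\Psi$, for the $D$-linear double bracket given by
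\begin{subequations}\label{Eq:Stokes}
\begin{align}
\br{a_1,b_2}&=\br{a_1,b_2}_A+[a_1,[b_2,r^\fis]],\label{Eq:ab}\\
\br{u^i_1,u^i_2}&=[\tau^{\eta(i)},u^i_1u^i_2]+\tfrac12\big(u^i_2t^0u^i_1-u^i_1t^0u^i_2\big),\label{Eq:uu}\\
\br{u^i_1,u^j_2}&=\delta_{j,i+1}\,u^i_1t^{\eta(i)}u^j_2-\tfrac12[u^i_1,[u^j_2,t^0]]\qquad(i<j),\label{Eq:uv}\\
\br{u^i_1,a_2}&=-\delta_{iN}\,u^i_1[a_2,t^+]-\tfrac12[u^i_1,[a_2,t^0]],\label{Eq:ua}
\end{align}
\end{subequations}
where $a,b\in A$. It is non-degenerate if $A$ is.
\end{thm}

The brackets of the entries $u^i_{\alpha\beta}$ are obtained by multiplying by idempotents. We will also need the following consequences of antisymmetry:
\begin{equation}\label{Eq:Rev}
\begin{aligned}
\br{u^i_1,u^j_2}&=-\delta_{j,i-1}\,u^j_2t^{\eta(i)}u^i_1+\tfrac12[u^i_1,[u^j_2,t^0]]\qquad(i>j),\\
\br{a_1,u^j_2}&=\delta_{jN}\,u^j_2[a_1,t^-]+\tfrac12[a_1,[u^j_2,t^0]].
\end{aligned}
\end{equation}

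\subsection{Preparation for the proofs}

The first result holds for any semisimple $C$, and it makes no assumption on the triple bracket.

\begin{prop}\label{PrTwist}
Let $r$ be a twist, and let $a,b,c\in A$.
\begin{enumerate}
\item Given a $B$-linear double bracket on $A$, adding $\br{-,-}_r$ on $A_C$ changes $\sigma\dgal{a,b,c}$ by $\partial_{abc}Y(r)$.
\item Given a $C$-linear double bracket on a $C$-algebra $A$, adding the $B$-linear double bracket defined on all of $A$ by \eqref{Eq:Twist} changes $\sigma\dgal{a,b,c}$ by $-\partial_{abc}Y(r)$.
\end{enumerate}
\end{prop}

\begin{proof}
We expand \eqref{Eq:Jac}, starting with the terms that involve both brackets. If $X$ lies in the subalgebra generated by $A_2,A_3,P_{23}$, then
\begin{equation}\label{Eq:aX}
\br{a_1,X}_r=[a_1,[X,r_{12}+r_{13}]].
\end{equation}
Indeed, both sides are derivations in $X$, and they agree on generators. Using this and the fact that the original bracket kills $C$, we get
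\begin{align*}
\br{a_1,\br{b_2,c_3}}_r&=[\br{b_2,c_3},\partial_a(r_{12}+r_{13})],\\
\br{a_1,\br{b_2,c_3}_r}&=[\br{a_1,b_2},\partial_cr_{23}]+[\br{a_1,c_3},\partial_br_{23}].
\end{align*}
In the cyclic sum, the terms containing the bracket of $a$ and $b$ add up to
\[
[\br{a_1,b_2},\partial_c(r_{31}+r_{32})]+[\br{a_1,b_2},\partial_cr_{23}]+[\br{b_2,a_1},\partial_cr_{31}]=0.
\]
By cyclic symmetry, all mixed terms cancel.

In case (1) the bracket $\br{-,-}_r$ also kills $C$, so
\[
\br{a_1,\br{b_2,c_3}_r}_r=[\partial_a\partial_br_{12},\partial_cr_{23}]+[\partial_a\partial_cr_{13},\partial_br_{23}].
\]
A cyclic permutation turns the last commutator into $[\partial_ar_{12},\partial_b\partial_cr_{23}]$. On the other hand,
\[
\partial_{abc}[r_{12},r_{23}]=[\partial_a\partial_br_{12},\partial_cr_{23}]+[\partial_ar_{12},\partial_b\partial_cr_{23}].
\]
The cyclic sum is therefore $\partial_{abc}\CYB(r)$.

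In case (2), \eqref{Eq:aX} gives the additional term
\[
\partial_b\partial_c\br{a_1,r_{23}}_r=\partial_{abc}[r_{23},r_{12}+r_{13}],
\]
whose cyclic sum is $-2\partial_{abc}\CYB(r)$. In both cases we conclude by taking $\sigma$-components.
\end{proof}

Comparing with \eqref{Eq:qP}, we are led to the equation
\begin{equation}\label{Eq:YB}
Y(r)=\tfrac14\big(t^C_{23}t^C_{12}-t^B_{23}t^B_{12}\big).
\end{equation}

\begin{lem}\label{LemOrder}
Replace $\frac12\epsilon_I(\alpha,\beta)$, respectively $\frac12\epsilon_J(\alpha,\beta)$, in \eqref{Eq:r} by antisymmetric coefficients $c_{\alpha\beta}$, defined for $\alpha,\beta$ in a common fibre. The resulting twist solves \eqref{Eq:YB} for $B\to D$, respectively $D\to C$, if and only if $2c_{\alpha\beta}$ is the sign function of a total order on each fibre.
\end{lem}

\begin{proof}
For $\alpha,\beta,\gamma$ in a common fibre, put
\[
S=c_{\alpha\beta}c_{\beta\gamma}+c_{\beta\gamma}c_{\gamma\alpha}+c_{\gamma\alpha}c_{\alpha\beta}.
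\]
We compute with \eqref{Eq:Y}. For fission, $Y(r)$ is the sum of the terms $S\,\sigma(f_\alpha\otimes f_\beta\otimes f_\gamma)$. For fusion, it is the sum of the terms $-S\,\sigma(f_{\gamma\alpha}\otimes f_{\alpha\beta}\otimes f_{\beta\gamma})$. On the right-hand side of \eqref{Eq:YB}, these tensors have coefficient $-\frac14$ for fission and $\frac14$ for fusion, except that the coefficient is $0$ when $\alpha=\beta=\gamma$.

In both cases, the equation says that $S=-\frac14$ unless the three indices coincide. For $\alpha=\beta\ne\gamma$, this means $c_{\alpha\gamma}=\pm\frac12$. For distinct indices, it then means that $c_{\alpha\beta},c_{\beta\gamma},c_{\gamma\alpha}$ do not all have the same sign. This is transitivity.
\end{proof}

\begin{lem}\label{LemYB}
The twist $r^\fis+r^\fus$ solves \eqref{Eq:YB}.
\end{lem}

\begin{proof}
The mixed terms in $\CYB(r^\fis+r^\fus)$ form the cyclic sum of $[r^\fis_{12},r^\fus_{13}+r^\fus_{23}]$. This commutator vanishes, because $r^\fus_{13}+r^\fus_{23}$ commutes with $P_{12}$, $D_1$ and $D_2$. It remains to add the two equations given by Lemma \ref{LemOrder}.
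\end{proof}

\subsection{Base change for the double quasi-Poisson bracket}\label{ss:fisbr}

\subsubsection{Proof of Theorem \ref{ThmBr}}
By Proposition \ref{PrTwist}(1) and Lemma \ref{LemYB}, the new bracket satisfies \eqref{Eq:qP} for $a,b,c\in A$. These elements generate $A_C$ over $C$, so the identity holds on $A_C$. The bracket restricts to $A^f$ by $C$-linearity. It is quasi-Poisson there because $t^C$ commutes with $\vep_1,\vep_2$ and $\vep_1\vep_2t^C=\bar t$. Part (2) follows from Proposition \ref{PrTwist}(2) and Lemma \ref{LemYB}. \qed

\subsubsection{The bracket of Theorem \ref{ThmFis}}
For $N=0$, this is Theorem \ref{ThmBr}(1). Assume $N>0$, and write $t=t^B$.

For each $s\in I$ and $1\le i\le N$, take the path algebra of a single arrow $p^i_s$ between two new vertices. The zero bracket on it is quasi-Poisson \cite[Lemma 4.3]{F1}. Hence the direct sum of $A$ and of all these algebras is a double quasi-Poisson algebra \cite[Remark 2.13]{F1}. We apply Theorem \ref{ThmBr}(1) to it three times. Put $p^i=\sum_sp^i_s$.

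\emph{Step 1.} Fuse the right idempotent of $p^i_s$ with the left idempotent of $p^{i+1}_s$, and the right idempotent of $p^N_s$ with $e_s\in A$. In each pair, the first is the smaller one. The idempotents now form $N+1$ copies of $I$, which we call levels. The element $p^i$ goes from level $i-1$ to level $i$, and $A$ lies at level $N$. We omit the levels from the notation, since they are determined by the neighbouring factors. By \eqref{Eq:Fus}, the only new brackets are
\[
\br{p^i_1,p^{i+1}_2}=\tfrac12p^i_1tp^{i+1}_2,\qquad\br{p^N_1,a_2}=-\tfrac12p^N_1[a_2,t].
\]

\emph{Step 2.} Perform the fission $B\to D$ at every level. Use the given orders at even levels and the opposite orders at odd levels. The twist at level $i$ is $\rho^i=\frac12t-\tau^{\eta(i)}$, and $\rho^{i-1}=-\rho^i$. We obtain \eqref{Eq:ab}. Since $tp^i_1p^i_2=p^i_1p^i_2t$, we also obtain
\begin{gather*}
\br{p^i_1,p^i_2}=\rho^{i-1}p^i_1p^i_2+p^i_1p^i_2\rho^i=[\tau^{\eta(i)},p^i_1p^i_2],\\
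\br{p^i_1,p^{i+1}_2}=p^i_1\tau^{\eta(i)}p^{i+1}_2,\qquad\br{p^N_1,a_2}=-p^N_1[a_2,\tau^+].
\end{gather*}
Up to antisymmetry, all other brackets involving the $p^i$ vanish.

\emph{Step 3.} For each $\alpha$, fuse the $N+1$ copies of $f_\alpha$ in the order of the levels. By \eqref{Eq:Fus}, this adds nothing to $\br{a_1,b_2}$, and it adds
\begin{align*}
&\tfrac12\big(p^i_2t^0p^i_1-p^i_1t^0p^i_2\big)&&\text{to }\br{p^i_1,p^i_2},\\
&-\tfrac12[p^i_1,[p^j_2,t^0]]-\tfrac12\delta_{j,i+1}\,p^i_1t^0p^j_2&&\text{to }\br{p^i_1,p^j_2},\quad i<j,\\
&-\tfrac12[p^i_1,[a_2,t^0]]+\tfrac12\delta_{iN}\,p^i_1[a_2,t^0]&&\text{to }\br{p^i_1,a_2}.
\end{align*}
The result is a double quasi-Poisson $D$-algebra, freely generated over $A_D$ by the entries of the full matrices $p^i$. Its bracket is given by \eqref{Eq:Stokes} with $p^i$ in place of $u^i$.

It remains to impose that $p^i-1$ be strictly triangular of type $\eta(i)$. Let $\bar F$ be the quotient by these relations, and put $M=\bar F^{[2]}$. The bracket descends to $\bar F$ provided that the image of $\br{p^i_1,y_2}$ lies in $M^{\eta(i)}$ whenever $y=p^j$ or $y\in A$.

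For \eqref{Eq:uv}, \eqref{Eq:ua} and the first line of \eqref{Eq:Rev}, this holds term by term, because $[u^i_1,M^0]\subset M^{\eta(i)}$. The right-hand side of \eqref{Eq:uu} lies in $M^{\eta(i)}\oplus M^0$, and its diagonal part is
\[
\tfrac12[t^0,u^i_2]+\tfrac12[u^i_2,t^0]=0.
\]
So $\bar F$ is a double quasi-Poisson algebra, and so is its localisation $F^N(A)$. \qed

\subsection{Base change for the moment map}

\begin{lem}\label{LemGauss}
Let $g=w_+\Psi w_-$, and let $\delta$ be a $D$-linear derivation with values in a bimodule $M$. If $\delta g=Xg+gZ$ with $X\in M^+\oplus M^0$ and $Z\in M^-\oplus M^0$, then $\delta\Psi=X^0\Psi+\Psi Z^0$.
\end{lem}

\begin{proof}
Multiplying by $w_+^{-1}$ on the left and $w_-^{-1}$ on the right gives
\[
w_+^{-1}\delta(w_+)\Psi+\delta\Psi+\Psi\delta(w_-)w_-^{-1}=w_+^{-1}Xw_+\Psi+\Psi w_-Zw_-^{-1}.
\]
Now take the components in $M^0$.
\end{proof}

\subsubsection{Fission}
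Let $y$ be an element of $A$ or one of the $u^j$, and put $K=[y_2,t^0]$. We claim that
\begin{equation}\label{Eq:gy}
\br{g_1,y_2}=\big(\tfrac12K+X^+\big)g_1+g_1\big(\tfrac12K+X^-\big)
\end{equation}
for some $X^\pm\in(F^N(A)^{[2]})^\pm$. Lemma \ref{LemGauss} then gives $\br{\Psi_1,y_2}=\frac12(K\Psi_1+\Psi_1K)$, which is \eqref{Eq:Mom} on generators.

Take first $y=a\in A$. By \eqref{Eq:Mom} and \eqref{Eq:ab},
\[
\br{\Phi_1,a_2}=[a_2,\tau^+]\Phi_1+\Phi_1[a_2,\tau^-].
\]
This proves the claim for $N=0$. For $N>0$, put $L=u^1\cdots u^N$. By \eqref{Eq:ua},
\[
\br{L_1,a_2}=-\tfrac12[L_1,K]-L_1[a_2,t^+].
\]
Hence $\br{g_1,a_2}=\frac12Kg_1+g_1[a_2,\tau^-]$, as required.

Now take $y=u^j$. Write $\eta=\eta(j)$ and $g=LyR$, where $L=u^1\cdots u^{j-1}$. From \eqref{Eq:uv} and \eqref{Eq:Rev},
\begin{align*}
\br{L_1,y_2}&=-\tfrac12[L_1,K]+L_1t^{-\eta}y_2-\delta_{j1}\,t^+y_2,\\
\br{R_1,y_2}&=\tfrac12[R_1,K]-y_2t^{-\eta}R_1+\delta_{jN}\,R_1y_2t^-.
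\end{align*}
Therefore
\[
\br{g_1,y_2}=\big(\tfrac12K-\delta_{j1}t^+y_2\big)g_1+g_1\big(\tfrac12K+\delta_{jN}y_2t^-\big)+L_1QR_1,
\]
where
\[
Q=-\tfrac12(Ky_1+y_1K)+[t^{-\eta},y_1y_2]+\br{y_1,y_2}.
\]
By \eqref{Eq:uu}, we have $Q=[t^B,y_1y_2]$. This is zero because $y$ commutes with $B$. So \eqref{Eq:gy} holds, and $\Psi$ is a moment map on $F^N(A)$. \qed

\subsubsection{Fusion}
The algebra $F=F^0(A)$ in Theorem \ref{ThmMom} is now known to be quasi-Hamiltonian over $D$. To finish, one can iterate \cite[Theorem 2.15]{F1} or argue directly as follows.

Fix $y\in f_\beta Ff_{\beta'}$ and a fibre over $J$, and let $\alpha,\gamma$ run over this fibre. Put $K^\gamma=\delta_{\gamma\beta'}y_2\bar t-\delta_{\gamma\beta}\bar ty_2$. By \eqref{Eq:Mom} and \eqref{Eq:Fus}, in $F^f$ we have
\[
\br{(\Psi_\alpha)_1,y_2}=(\Psi_\alpha)_1\cdot\frac12\Big(\sum_{\gamma\le\alpha}K^\gamma-\sum_{\gamma>\alpha}K^\gamma\Big)-\frac12\Big(\sum_{\gamma<\alpha}K^\gamma-\sum_{\gamma\ge\alpha}K^\gamma\Big)(\Psi_\alpha)_1.
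\]
The Leibniz rule for the ordered product of the $\Psi_\alpha$ thus telescopes. Since the sum of all the $K^\gamma$ over all fibres is $[y_2,\bar t]$, we get \eqref{Eq:Mom} for $\Phi^f$. \qed

\subsection{Non-degeneracy}\label{ss:nondeg}

Let $(A,\dgal{-,-},\Phi)$ be quasi-Hamiltonian over $B$, and let $\delta:A\to M$ be a $B$-linear derivation. We say that a covector $\xi$ \emph{represents $\delta$ with shift $z\in M^B$} if
\[
\delta=H_\xi+\big[-,\,z+\tfrac12\kappa(\xi)\big].
\]

\begin{lem}\label{LemShift}
Suppose that $\xi$ represents $\delta$ with shift $z$. Then
\[
\kappa(\xi)=\Phi^{-1}z\Phi+\Phi^{-1}\delta\Phi-z.
\]
For any $\lambda\in M^B$, the covector $\xi+(\Phi^{-1}\lambda)\,d\Phi$ represents $\delta$ with shift $z+\lambda$. In particular, if $A$ is non-degenerate, every $\delta$ can be represented with any given shift.
\end{lem}

\begin{proof}
By \eqref{Eq:Mom}, $H_\xi(\Phi)=\frac12(\kappa(\xi)\Phi+\Phi\kappa(\xi))$. Hence $\delta\Phi=\Phi(z+\kappa(\xi))-z\Phi$, which is the first claim.

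Put $\mu=\Phi^{-1}\lambda\Phi$. By \eqref{Eq:Mom} and \eqref{Eq:Contr}, adding $(\Phi^{-1}\lambda)d\Phi$ changes $H_\xi$ by $-\frac12[-,\lambda+\mu]$ and changes $\kappa(\xi)$ by $\mu-\lambda$. The second claim follows.
\end{proof}

The next two lemmas complete the proofs of Theorems \ref{ThmMom} and \ref{ThmFis}. For smooth algebras, the preservation of non-degeneracy under fusion is also treated in \cite{BCS}.

\begin{lem}\label{LemNDfis}
Let $\delta:F^N(A)\to M$ be a $D$-linear derivation. For $0\le i\le N$, put $x_i=w_+^{-1}u^1\cdots u^i$ and $z_i=x_i^{-1}\delta x_i$. If $\xi$ represents $\delta|_A$ with shift $z_N$, then
\[
\xi'=\xi+\sum_{j=1}^N\big((u^j)^{-1}z_{j-1}\big)\,du^j
\]
represents $\delta$ with shift $0$.
\end{lem}

\begin{proof}
Put $\ell=\Psi^{-1}\delta\Psi$ and $z_*=(x_N\Phi)^{-1}\delta(x_N\Phi)$. We have $z_0\in M^+$. Since $x_N\Phi=\Psi w_-$, we also have $z_*\in\ell+M^-$. By Lemma \ref{LemShift}, computing in $A$,
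\[
\kappa(\xi)=z_*-z_N,\qquad H_\xi(a)=\delta a-\tfrac12[a,z_N+z_*].
\]
Let $\bullet\in\{+,0,-\}$. By \eqref{Eq:Contr}, contraction with the $j$-th summand of $\xi'$ acts by
\[
t^\bullet u^j_2\mapsto z_{j-1}^\bullet,\qquad u^j_2t^\bullet\mapsto\big(z_j-(u^j)^{-1}\delta u^j\big)^\bullet,
\]
and here $(u^j)^{-1}\delta u^j\in M^{\eta(j)}$. Contraction of $[b_2,t^\bullet]$ with $\xi$ gives $(z_*-z_N)^\bullet$. Over $D$, we thus find
\[
\kappa(\xi')=\ell-z_N^0+\sum_j(z_j^0-z_{j-1}^0)=\ell.
\]
It remains to show that $H_{\xi'}=\delta-\frac12[-,\ell]$ on generators.

For $a\in A$, formulas \eqref{Eq:ab} and \eqref{Eq:Rev} give $H_{\xi'}(a)=\delta a+[a,Z]$ with
\[
Z=-\tfrac12(z_N+z_*)+\tfrac12\big(z_*^--z_N^-+z_N^+\big)+z_N^-+\tfrac12z_N^0=-\tfrac12\ell.
\]
This is also valid for $N=0$, as $z_0^-=z_0^0=0$.

For $u=u^i$ and $\eta=\eta(i)$, there are three contributions to $H_{\xi'}(u)$.
\begin{itemize}
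\item The bracket \eqref{Eq:uu} gives $\delta u+z_{i-1}^\eta u-uz_i^\eta-\frac12[u,z_{i-1}^0+z_i^0]$.
\item The terms with a Kronecker symbol give $uz_i^\eta-z_{i-1}^\eta u$. For $i=N$ this uses $z_*^+=0$, and for $i=1$ it uses $z_0^-=0$.
\item The double commutators with $t^0$ give $-\frac12[u,\ell-z_i^0]+\frac12[u,z_{i-1}^0]$.
\end{itemize}
Their sum is $\delta u-\frac12[u,\ell]$.
\end{proof}

For fusion, assume $B=D$ and write $\Phi=\sum_\alpha\Phi_\alpha$. An $A^f$-bimodule $M$ is the reduction $\vep\tilde M\vep$ of an $A_C$-bimodule $\tilde M$. The $\kk^J$-linear derivations $A^f\to M$ correspond to the $D$-linear derivations $A\to\tilde M$. We move covectors from $A$ to $A^f$ by matrix units, as we do for elements.

\begin{lem}\label{LemNDfus}
Let $\delta:A^f\to M$ be a $\kk^J$-linear derivation. Let $x_\alpha$ be the ordered product of the $\Phi_\beta$ with $\beta<\alpha$ in the fibre of $\alpha$ over $J$, and put $z_\alpha=x_\alpha^{-1}\delta x_\alpha$. If $\xi$ represents $\delta$ on $A$ with shift $(z_\alpha)_\alpha$, then it represents $\delta$ on $A^f$ with shift $0$.
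\end{lem}

\begin{proof}
Let $\kappa_\alpha$ be the components of $\kappa(\xi)$ on $A$. By Lemma \ref{LemShift} and induction on $\alpha$, we have $z_\alpha=\sum_{\beta<\alpha}\kappa_\beta$. By \eqref{Eq:Fus}, fusion adds $xZ_{\alpha'}-Z_\alpha x$ to $H_\xi(x)$ for $x\in f_\alpha Af_{\alpha'}$, where $Z_\alpha=\frac12\sum_\beta\epsilon_J(\alpha,\beta)\kappa_\beta$. Now
\[
z_\alpha+\tfrac12\kappa_\alpha-Z_\alpha=\tfrac12\sum_\beta\kappa_\beta,
\]
where $\beta$ runs over the fibre of $\alpha$. The right-hand side is the corresponding component of $\frac12\kappa(\xi)$ on $A^f$.
\end{proof}

\section{Applications}\label{S:appl}

\subsection{Elementary examples}

We give $\kk[x^{\pm1}]$ the bracket $\dgal{x,x}=\frac12(x^2\otimes1-1\otimes x^2)$. It is quasi-Poisson with moment map $x$ \cite[\S4.1]{F1}.

\begin{exmp}\label{ExLoc}
Let $A=\kk[x^{\pm1}]$, $B=\kk$ and $C=\kk f\oplus\kk f'$. Then \emph{no} $C$-linear double bracket on $A_C$ has a moment map. Thus some localisation is needed in Theorem \ref{ThmMom}.

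Indeed, suppose that $\Psi$ is a moment map. The bracket descends to $A_C/(f')=\kk[x^{\pm1}]$, where $\Psi$ becomes a unit $\lambda x^n$. Equation \eqref{Eq:Mom} with $a=x$ forces $n\ne0$. Next, evaluate $f\Psi f$ in the representations $x\mapsto X\in\operatorname{GL}_2$, $f\mapsto\operatorname{diag}(1,0)$. We get an invertible regular function on $\operatorname{GL}_2$, hence a scalar multiple of a power of $\det X$. But on $X=\operatorname{diag}(p,q)$ this function equals $\lambda p^n$, a contradiction.
\end{exmp}

\begin{exmp}
It is asked in \cite[\S3.1]{F1} whether some quasi-Hamiltonian algebra has a bracket that is not differential, that is, not defined by a bivector. The dual numbers give an example.

Put $y=x-1$. The bracket on $\kk[x^{\pm1}]$ descends to $A=\kk[y]/(y^2)$, where $\dgal{y,y}=y\otimes1-1\otimes y$ and $1+y$ is a moment map. If $\delta:A\to A\otimes A$ is a derivation, the relation $\delta(y^2)=0$ shows that $\delta(y)$ has no term in $1\otimes1$. For a differential bracket, $\dgal{y,y}$ is bilinear in such elements $\delta(y)$ by \cite[(2.2)]{F1}, so it has no term of degree $1$. Hence our bracket is not differential.
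\end{exmp}

\begin{exmp}
Take $A=B=\kk$, $\Phi=1$, two idempotents $f<f'$, and $N=2$. Write $u^1=1+b$ and $u^2=1+a$. Then \eqref{Eq:Stokes} gives $\dgal{a,a}=\dgal{b,b}=0$ and
\[
\dgal{b,a}=f\otimes f'+\tfrac12(ab\otimes f'+f\otimes ba),\qquad\Psi=(f+ab)^{-1}+(f'+ba).
\]
This is Van den Bergh's quasi-Hamiltonian algebra of the quiver with one arrow \cite[\S6.5]{VdB1}.
\end{exmp}

\subsection{Boalch algebras}

We recall the setting of \cite[\S3]{FF1} and \cite[\S12]{Bo2}. A \emph{coloured quiver} $\Upsilon$ has a finite vertex set $I$ and a finite set of colours. Each colour $c$ comes with a totally ordered subset $I_c\subset I$, cut into consecutive \emph{parts}. Two vertices of $I_c$ are joined by an edge of colour $c$ when they lie in different parts. The colours occurring at each vertex are totally ordered.

The \emph{Boalch algebra} $\mathcal B(\Upsilon)$ is generated over $\oplus_{i\in I}\kk e_i$ by the following elements, for each colour $c$:
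\begin{itemize}
\item $v_{c,ij}=e_iv_{c,ij}e_j$, for $i,j\in I_c$ in different parts;
\item $w_{c,ij}=e_iw_{c,ij}e_j$, for distinct $i,j\in I_c$;
\item $\gamma_{c,i}=e_i\gamma_{c,i}e_i$ and its local inverse, for $i\in I_c$.
\end{itemize}
Let $v_{c\pm}$ and $w_{c\pm}$ be the upper and lower unitriangular matrices, indexed by $I_c$, with these entries. Put $\gamma_c=\sum_i\gamma_{c,i}$. The defining relations are
\begin{equation}\label{Eq:Boalch}
v_{c-}v_{c+}=w_{c+}\gamma_cw_{c-}.
\end{equation}
The following result proves the conjecture of \cite[\S3.3]{FF1}, together with non-degeneracy.

\begin{thm}\label{ThmBoalch}
For every coloured quiver $\Upsilon$, the algebra $\mathcal B(\Upsilon)$ is a non-degenerate quasi-Hamiltonian algebra with moment map
\[
\Phi=\sum_{i\in I}\ \prod^{\longrightarrow}_{c\,:\,i\in I_c}\gamma_{c,i}.
\]
\end{thm}

\begin{proof}
Assume first that there is a single colour and that $I_c=I$. The algebra $\kk$, with zero bracket and moment map $1$, is non-degenerate and quasi-Hamiltonian. Apply Theorem \ref{ThmFis} to it with $N=2$ and with one idempotent for each part. We get block unitriangular matrices $v_-=u^1$ and $v_+=u^2$, and a block decomposition $v_-v_+=w'_+\Psi'w'_-$.

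Apply Theorem \ref{ThmFis} again with $N=0$, cutting each part into its vertices. The blocks of $v_\pm$ break up into the free generators $v_{ij}$. The new moment map $\gamma$ is defined by $\Psi'=w''_+\gamma w''_-$, with $w''_\pm$ block diagonal and unitriangular.

Put $w_+=w'_+w''_+$ and $w_-=w''_-w'_-$, so that \eqref{Eq:Boalch} holds. Conversely, unitriangular matrices $w_\pm$ factor uniquely in this way, with $w''_\pm$ their block diagonal parts. Hence $F^0(F^2(\kk))=\mathcal B(\Upsilon)$, and this algebra is non-degenerate and quasi-Hamiltonian with moment map $\gamma$.

In general, take the direct sum of these algebras over all colours, with one copy of $\kk$ for each vertex that lies in no $I_c$. Fuse the copies of each vertex in the order of the colours. The resulting algebra is $\mathcal B(\Upsilon)$, and Theorem \ref{ThmMom} applies.
\end{proof}

The bracket is given explicitly by \eqref{Eq:Stokes} and \eqref{Eq:Fus}. By \cite[Proposition 5.1.5]{VdB1}, the quotient of a quasi-Hamiltonian algebra by $\Phi-q$, with $q\in B^\times$, inherits an $H_0$-Poisson structure. We deduce the following.

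\begin{cor}
Every fission algebra $\mathcal B(\Upsilon)/(\Phi-q)$ carries an $H_0$-Poisson structure.
\end{cor}

\section{Classification of correction terms}\label{S:class}

In this section, $C$ is an arbitrary semisimple $B$-algebra.

\subsection{Reduction to the Yang--Baxter equation}

\begin{prop}\label{PrClass}
Every correction term is of the form \eqref{Eq:Twist} for a unique twist $r$. It is admissible if and only if $r$ solves \eqref{Eq:YB}.
\end{prop}

\begin{proof}
Take $A=B\ast\kk\langle x,y\rangle$, so that $A_C=C\ast\kk\langle x,y\rangle$. By naturality, a correction term is determined by its value $\beta(x,y)\in PA_C^{\otimes2}$ on this pair. Rescaling $x$ and $y$ shows that $\beta(x,y)$ has degree one in each variable.

Fix a basis of $C$ containing $1$. Then $A_C$ has a basis of words in which the variables alternate with basis elements of $C$, and we omit the letters $1$. Write
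\[
\beta(x,y)=x_1U+U'x_1+W(x),
\]
where $U,U'$ do not involve $x$. Here $W(x)$ collects the monomials $P(p\otimes q)$ in which $q$ does not begin with $x$ and $p$ does not end with $x$. With a further free variable $x'$, the Leibniz rule for $\beta(xx',y)$ becomes
\[
W(xx')=x_1(U+U')x'_1+x_1W(x')+W(x)x'_1.
\]
In each monomial on the right, $q$ begins with $x$ or $p$ ends with $x'$. This never happens on the left. Hence $W=0$, and then $U'=-U$. So $\beta(x,y)=[x_1,U]$.

The map $\ad x_1$ is injective on elements that do not involve $x$. Therefore $U$ satisfies the Leibniz rule in $y$. The same argument gives $U=[y_2,r]$ for a unique $r\in PC^{\otimes2}$. Antisymmetry and $B$-linearity of $\beta$ then say that $r$ is a twist.

If $r$ solves \eqref{Eq:YB}, the correction term is admissible by Proposition \ref{PrTwist}(1). Conversely, suppose that it is admissible. Take $A=\oplus_s\kk\langle a_s,b_s,c_s\rangle$, which has a double quasi-Poisson bracket obtained by fusing copies of $\kk[x]$ \cite[Proposition 4.1, Theorem 2.14]{F1}. Put $a=\sum_sa_s$, and define $b,c$ similarly.

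Let $\sigma E$, with $E=E'\otimes E''\otimes E'''\in C^{\otimes3}$, be the difference of the two sides of \eqref{Eq:YB}. Proposition \ref{PrTwist}(1) gives $\partial_{abc}(\sigma E)=0$. Consider the homogeneous component in which $c$, $a$, $b$ occur in the first, second and third factor respectively. It equals $\sigma(cE'\otimes aE''\otimes bE''')$. Applying the homomorphism $A_C\to C$ given by $a_s,b_s,c_s\mapsto e_s$, we get $E=0$.
\end{proof}

\begin{cor}
For a fission $B\to D$ or a fusion $D\to C$, the admissible correction terms are exactly those given by \eqref{Eq:r} for some choice of total orders. In particular, for the fusion of two idempotents, the only admissible terms are that of \cite{VdB1,F1} and its negative.
\end{cor}

\begin{proof}
A twist lies in $P\bigoplus_{s,s'}e_{s'}Ce_s\otimes e_sCe_{s'}$. In the two cases at hand, it therefore has the form considered in Lemma \ref{LemOrder}.
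\end{proof}

\subsection{Non-split algebras}\label{ss:split}

\begin{thm}\label{ThmSplit}
If there is an admissible correction term for $B\to C$, then $C$ is split.
\end{thm}

\begin{proof}
By Proposition \ref{PrClass}, some twist $r$ solves \eqref{Eq:YB}. It suffices to write each $e_s$ as a sum of orthogonal idempotents $f$ with $fCf=\kk f$. Indeed, every simple factor of $C$ then contains such an $f$, so its division algebra is $\kk$.

Multiplying \eqref{Eq:YB} by $e_s\otimes e_s\otimes e_s$ gives a solution for $\kk\to e_sCe_s$. We may thus assume $B=\kk$. Put $n=\tr1$, write $r=P\sum_ix_i\otimes y_i$, and define $R(a)=\sum_ix_i\tr(y_ia)$. Antisymmetry of $r$ gives $\tr(R(a)b)=-\tr(aR(b))$.

Apply $\operatorname{id}\otimes\tr(-\,b)\otimes\tr(-\,a)$ to \eqref{Eq:YB}. Using \eqref{Eq:Y}, we get
\[
R(aR(b))-R(a)R(b)+R(R(a)b)=\tfrac14\big(ab-\tr(a)\tr(b)\big).
\]
Let $h=R(1)$. Taking $a=1$ in the last two identities gives
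\begin{equation}\label{Eq:Rec}
R(hb)=hR(b)-R(R(b))+\tfrac14b-\tfrac n4\tr(b),\qquad\tr(hb)=-\tr R(b).
\end{equation}

We claim that
\[
R(h^k)=p_k(h),\qquad\tr(h^k)=q_k,
\]
where $p_k\in\mathbb Q[T]$ has leading term $T^{k+1}/(k+1)$, and where $p_k$ and $q_k\in\mathbb Q$ depend only on $k$ and $n$. We start with $p_0=T$ and $q_0=n$. Assume the claim up to $k$, and write $p_k=T^{k+1}/(k+1)+\tilde p$ with $\deg\tilde p\le k$. Then \eqref{Eq:Rec} with $b=h^k$ reads
\begin{align*}
\tfrac{k+2}{k+1}R(h^{k+1})&=hp_k(h)-R(\tilde p(h))+\tfrac14h^k-\tfrac n4q_k,\\
\tfrac{k+2}{k+1}\tr(h^{k+1})&=-\tr\tilde p(h).
\end{align*}
The right-hand sides are known by induction, and $R(\tilde p(h))$ is a polynomial in $h$ of degree at most $k+1$. This proves the claim.

The numbers $q_k$ can now be computed from any solution with the same $n$. We use $r^\fis$ for $\kk\to\kk^n$, where $R(1)$ has the entries $\frac{n+1}2-i$, $1\le i\le n$.

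Let $V$ be the direct sum of the simple modules of $C\otimes\bar\kk$. It is faithful of dimension $n$. By Newton's identities, $h$ acts on $V$ with the $n$ distinct rational eigenvalues just listed. Its spectral projections lie in $\kk[h]\subset C$ and have rank one on $V$. They are the required idempotents.
\end{proof}

Together with Theorems \ref{ThmBr} and \ref{ThmMom}, this proves Theorem \ref{ThmIntro}.

\section{Representation spaces and Boalch's two-forms}\label{S:rep}

We now take $\kk=\mathbb C$. In this section, subscripts no longer refer to tensor factors.

\subsection{Compatible two-forms}

Let $A$ be quasi-Hamiltonian over $B$, and let $V$ be a finite-dimensional $B$-module such that $X=\Rep(A,V)$ is smooth. The double bracket induces a quasi-Poisson bivector $\pi$ on $X$ by $\pi(da_{ij},db_{kl})=\dgal{a,b}'_{kj}\dgal{a,b}''_{il}$ \cite[\S7]{VdB1}. The group is $G=\operatorname{Aut}_B(V)$. For $Z\in\operatorname{End}_B(V)$, let $v_Z$ be the vector field $a\mapsto[a,Z]$.

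For a matrix-valued function $y$, put $\theta_y=y^{-1}dy$ and $\bar\theta_y=dy\,y^{-1}$. We write $(\zeta,\zeta')=\tr(\zeta\wedge\zeta')$. We use the sign conventions of \cite[\S2]{Bo1} for quasi-Hamiltonian spaces. A two-form $\omega$ is \emph{compatible} with $\pi$ if, for all $Z$ and all tangent vectors $v$,
\begin{equation}\label{Eq:Comp}
\omega(v_Z,-)=\tfrac12\tr\big(Z(\theta_\Phi+\bar\theta_\Phi)\big),\qquad
\pi(\omega(v,-),-)=v-\tfrac14v_{\theta_\Phi(v)-\bar\theta_\Phi(v)}.
\end{equation}
These are the relations which pair non-degenerate quasi-Poisson bivectors with quasi-Hamiltonian forms in \cite[\S10]{AKSM}.

At a point of $X$, tangent vectors are $B$-linear derivations from $A$ to $M=\operatorname{End}(V)$. A covector $\xi=\sum m\,db$ defines the linear form $\sum\tr(m\,db)$, and all linear forms arise in this way. We have $H_\xi=\pi(-,\xi)$ and $\tr(\kappa(\xi)Z)=\xi(v_Z)$. By Lemma \ref{LemShift}, condition \eqref{Eq:Comp} is therefore equivalent to the following:
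\begin{equation}\label{Eq:Comp2}
\omega(-,v)\ \text{ represents }v\text{ with shift }-\tfrac12\bar\theta_\Phi(v).
\end{equation}

For functions $y_1,\dots,y_n$ with values in $\operatorname{GL}(V)$, put $x_k=y_1\cdots y_k$, $x_0=1$ and $\zeta_k=x_{k-1}\bar\theta_{y_k}x_{k-1}^{-1}$. Define
\[
\varpi(y_1,\dots,y_n)=\frac12\sum_{j<k}(\zeta_j,\zeta_k).
\]
Since $\sum_{j\le k}\zeta_j=\bar\theta_{x_k}$, we find
\begin{equation}\label{Eq:iota}
\varpi(v,-)=\sum_k\tr\Big(\big(\theta_{x_{k-1}}(v)+\tfrac12\bar\theta_{y_k}(v)\big)\bar\theta_{y_k}\Big)-\tfrac12\tr\big(\bar\theta_{x_n}(v)\bar\theta_{x_n}\big).
\end{equation}
Replacing a block of consecutive entries by its product decreases $\varpi$ by the form of that block, and $\varpi(y,y^{-1})=0$. Consequently, if the product of all entries is $1$, then $\varpi$ is unchanged when we rotate the entries or drop the last one.

\subsection{Fusion and fission}

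Let $V$ be a $D$-module, $H=\operatorname{Aut}_D(V)$, and let $U_\pm\subset G$ be the unitriangular subgroups. Boalch's higher fission space \cite[\S3]{Bo1} is the quasi-Hamiltonian $(G\times H)$-space
\[
{}_G\mathcal A^k_H=G\times(U_+\times U_-)^k\times H\ \ni\ (c,S_1,\dots,S_{2k},h).
\]
Put $b=hS_{2k}\cdots S_1$ and $c_i=S_i\cdots S_1c$. The moment map is $(c^{-1}bc,h^{-1})$, and the two-form is given by
\begin{equation}\label{Eq:BoalchForm}
2\omega_{\mathcal A}=(\bar\theta_c,b\bar\theta_cb^{-1})+(\bar\theta_c,\bar\theta_b)+(\bar\theta_{c_{2k}},\theta_h)-\sum_{i=1}^{2k}(\theta_{c_i},\theta_{c_{i-1}}).
\end{equation}
To \emph{glue} two quasi-Hamiltonian spaces along $G$ is to fuse them and then reduce at $1\in G$.

\begin{thm}\label{ThmRep}
Suppose that $(X,\omega,\Phi)$ is a quasi-Hamiltonian space and that $\omega$ is compatible with $\pi$.
\begin{enumerate}
\item For a fusion, with $V$ a $C$-module, the bivector induced by $A^f$ is compatible with the fused two-form $\omega-\sum_{l\in J}\varpi\big((\Phi_\alpha)_{\alpha\mapsto l}\big)$.
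\item The bivector induced by $F^N(A)$ is compatible with
\[
\omega'=\omega-\varpi(w_+^{-1},u^1,\dots,u^N,\Phi,w_-^{-1}).
\]
Moreover, $(\Rep(F^N(A),V),\omega',\Psi)$ is the gluing of $X$ with ${}_G\mathcal A^k_H$, where $2k=N+2$.
\end{enumerate}
\end{thm}

\begin{proof}
We check \eqref{Eq:Comp2} in case (2), with the notation of Lemma \ref{LemNDfis} for $\delta=v$. In \eqref{Eq:iota}, the terms $\tr(\bar\theta_y(v)\bar\theta_y)$ vanish for unitriangular $y$. The entries $w_\pm^{-1}$ contribute nothing else, because the first has no prefix and $z_*^+=0$. Hence
\[
\omega'(-,v)=\omega(-,v)+\tr\big((z_N+\tfrac12\bar\theta_\Phi(v))\bar\theta_\Phi\big)+\sum_j\tr(z_{j-1}\bar\theta_{u^j})-\tfrac12\tr\big(\bar\theta_\Psi(v)\bar\theta_\Psi\big).
\]
By Lemma \ref{LemShift}, the first two terms represent $v|_A$ with shift $z_N$. By Lemma \ref{LemNDfis}, the first three represent $v$ with shift $0$. The last term changes the shift to $-\frac12\bar\theta_\Psi(v)$, as required. Case (1) is proved in the same way with Lemma \ref{LemNDfus}.

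To compute the gluing, we use the global slice $c=1$. The glued space is then given by $\Phi hS_{2k}\cdots S_1=1$, and the fusion term vanishes on it. On the slice, $(\theta_{c_i},\theta_{c_{i-1}})=(\theta_{S_i},\bar\theta_{c_{i-1}})$, so \eqref{Eq:BoalchForm} becomes $\omega_{\mathcal A}=-\varpi(h,S_{2k},\dots,S_1)$. The substitution
\[
h=\Psi^{-1},\qquad S_{2k}=\Psi w_-^{-1}\Psi^{-1},\qquad S_{2k-1}=w_+^{-1},\qquad S_{2k-1-i}=u^i
\]
identifies the glued space with $\Rep(F^N(A),V)$, and its moment map with $\Psi$.

Finally, we compare the two-forms. Append $h$ to the word $(w_+^{-1},u^1,\dots,u^N,\Phi,w_-^{-1})$, so that its product is $1$. Replace $(w_-^{-1},h)$ by $(h,S_{2k})$. These pairs have the same product, and their forms vanish because $\operatorname{Lie}H$ is orthogonal to $\operatorname{Lie}U_-$. Rotate the word so that $\Phi$ comes last, and drop $\Phi$. None of these steps changes $\varpi$, and the result is $(h,S_{2k},\dots,S_1)$.
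\end{proof}

\subsection{Coloured multiplicative quiver varieties}

Boalch's quasi-Hamiltonian space of a complete multipartite graph is obtained from ${}_G\mathcal A^2_K/\!\!/G$ by gluing on ${}_K\mathcal A^1_H$. Here $K$ is the block diagonal group defined by the parts, and $H$ the one defined by the vertices. The space of a coloured quiver is the fusion of these spaces over the colours, and its reduction at a central value $q$ is the coloured multiplicative quiver variety \cite{Bo2}.

\begin{cor}\label{CorBoalch}
The bivector on $\Rep(\mathcal B(\Upsilon),V)$ induced by Theorem \ref{ThmBoalch} is compatible with Boalch's two-form. On the stable locus of each coloured multiplicative quiver variety, the induced Poisson bracket is that of Boalch's symplectic form.
\end{cor}

\begin{proof}
Gluing a point with ${}_G\mathcal A^2_K$ gives ${}_G\mathcal A^2_K/\!\!/G$. So the first claim follows by applying Theorem \ref{ThmRep} to each step in the proof of Theorem \ref{ThmBoalch}.

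Let $\varphi$ be an invariant function. By \eqref{Eq:Mom}, the vector field $v_\varphi=\pi(d\varphi,-)$ is tangent to $\Phi^{-1}(q)$. For any $v$ tangent to $\Phi^{-1}(q)$, the second relation in \eqref{Eq:Comp} gives $d\varphi(v)=\omega(v_\varphi,v)$. Thus $v_\varphi$ descends to the Hamiltonian vector field of $\varphi$ for the reduced form.
\end{proof}

\end{document}
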